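\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tD}{\widetilde{\Delta}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Isolated smooth curves in general hypersurfaces]{On isolated smooth curves in general hypersurfaces that are not Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
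We give a criterion for the curve cut out residually on a hypersurface by a scroll of tangent lines to be isolated. We then show that a general hypersurface of degree $d\geq n+1$ in $\PP^n$, $n\geq 4$, contains a smooth isolated curve of genus at least two, with the possible exception of four pairs $(n,d)$. Except on the quintic threefold, the expected dimension of the Hilbert scheme at these curves is negative. In particular, a general hypersurface in $\PP^4$ contains a smooth isolated curve if and only if its degree is at least five.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about the existence of smooth curves that cannot be moved, even to first order, inside a general hypersurface $X\subset\PP^n$ of degree $d$, where $n\geq4$. For a smooth curve $C\subset X$, Riemann--Roch gives
\begin{equation}\label{eq:chi}
\chi(\cN_{C/X})=(n+1-d)\deg C-(n-4)\big(g(C)-1\big).
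\end{equation}
Isolated curves have mostly been sought where this number is zero. The main example is the quintic threefold, where isolated rational curves were found by Clemens \cite{cl} and Katz \cite{ka}, and smooth isolated curves of every genus up to $22$ by Knutsen \cite{kn}.

On every other hypersurface with $d\geq n+1$, the number \eqref{eq:chi} is negative as soon as $g(C)\geq2$. An isolated curve then has $H^1(\cN_{C/X})\neq0$, and one expects it to disappear when $X$ is deformed. This is what happens to the isolated curves constructed by Ran in \cite{ra2}: the hypersurfaces containing them form a family of codimension $h^1(\cN_{C/X})$. In \cite{ra1}, which treats general Calabi--Yau complete intersections, Ran records as open the existence of rigid curves of genus $>1$ on any of them of dimension $>3$.

For threefolds of general type the problem is related to the conjectures of Griffiths and Harris \cite{gh}. The strongest of these predicted that a smooth curve on a very general hypersurface of degree $d\geq6$ in $\PP^4$ is the intersection of $X$ with a surface. Such a curve moves with the surface, so there would be no smooth isolated curves at all, just as on very general surfaces of degree $\geq 4$ in $\PP^3$. Voisin \cite{vo} disproved this conjecture. Curves of low degree nevertheless do come from surfaces, by results of Wu \cite{wu} and of Chen and Yang \cite{cy}. To our knowledge, it was not known for any $d\geq6$ whether a general threefold of degree $d$ contains a smooth curve that does not move.

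We do two things:
\begin{itemize}
\item We give a criterion for a curve on a scroll of tangent lines to $X$ to be isolated in $X$, see Theorem \ref{thm:crit}.
\item We construct smooth isolated curves of genus $\geq2$ on general hypersurfaces of degree $d\geq n+1$, for all but four pairs $(n,d)$, see Theorem \ref{thm:main}.
\end{itemize}

\medskip

{\bf Setting and assumptions.}
Let $\PP^n=\PP(V)$, with $n\geq4$, and let $X=\{F=0\}$ be a hypersurface of degree $d$. Let $f:B\to X$ be an immersion of a smooth irreducible projective curve of genus $g$ into the smooth locus of $X$, and set $H=f^*\cO(1)$. A {\it family of tangent lines} along $f$ is a rank two subbundle $E$ of $V\otimes\cO_B$ such that
\[ H^{-1}\subset E\subset\ker\big(dF:V\otimes\cO_B\to H^{d-1}\big). \]
Equivalently, it is a lift $\beta:B\to\PP(T_X)$ of $f$. We set
\[ M=(E/H^{-1})^{-1},\qquad Q=(V\otimes\cO_B)/E,\qquad R=\PP(E). \]
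The ruled surface $R$ comes with maps $\pi:R\to B$ and $\rho:R\to\PP^n$, and with the section $\Sigma=\PP(H^{-1})$. If $\rho(R)\not\subset X$, then
\[ \rho^*X=2\Sigma+C \]
for an effective divisor $C$, which we call the {\it residual curve}. Consider the following conditions:
\begin{itemize}
\item[(A1)] $d\geq6$, $\deg M\geq g$ and $\deg M>\deg H$;
\item[(A2)] $\rho$ is an immersion;
\item[(A3)] $\rho(R)\not\subset X$, the curve $C$ is smooth and does not contain $\Sigma$, and $\rho$ is injective on $C$;
\item[(A4)] $H^0(B,\cN_\beta)=0$.
\end{itemize}

\begin{theorem}\label{thm:crit}
If $X$ is smooth and (A1)--(A4) hold, then $\rho$ embeds $C$ as a smooth, irreducible, isolated curve in $X$.
\end{theorem}

The advantage of passing from $C$ to $\beta$ is that the fibres of $\PP(T_X)\to X$ are projective spaces. The number of parameters of $\beta$ can therefore be adjusted through the degree of $M$. This leads to our main result.

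\begin{theorem}\label{thm:main}
A general hypersurface of degree $d$ in $\PP^n$ contains a smooth, irreducible, isolated curve of genus at least two in each of the following cases:
\begin{itemize}
\item[(a)] $n=4$ and $d\geq5$;
\item[(b)] $n\geq5$ and $d=n+1$;
\item[(c)] $n\geq5$, $d\geq n+2$ and $(n,d)\notin\{(5,8),(5,12),(7,12),(9,12)\}$.
\end{itemize}
\end{theorem}

The case $(n,d)=(4,5)$ is due to Knutsen \cite[Thm.~1.2]{kn}, and we only quote it. Part (a) is sharp, since \eqref{eq:chi} is positive for $n=4$ and $d\leq4$. On a general sextic threefold our curve has degree $96$ and genus $217$. Part (b) answers the existence question from \cite{ra1} in every dimension $>3$. It is considerably easier than the other parts and has a direct proof.

We have not been able to decide the four pairs excluded in (c), cf.\ Remark \ref{rem:left}. Moreover, for given $(n,d)$ our curves have bounded degree, and we make no claim about isolated curves of arbitrarily high degree.

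The paper is organized as follows. Theorem \ref{thm:crit} is proved in Section \ref{sec:scroll}. Sections \ref{sec:nodal}--\ref{sec:move} show that its assumptions can be met on a general hypersurface, under numerical conditions collected in Proposition \ref{prop:num}.

We take for $B$ the normalization of a nodal section of $X$ by a plane, a quadric surface or a quartic surface. The nodes and the degree of the surface serve only to make the parameter count come out to be exactly zero. In Section \ref{sec:nodal} we choose a divisor $D$ on $B$. In Section \ref{sec:lines} we construct a special hypersurface whose tangent hyperplanes at the points of $D$ contain a fixed line, and we consider the tangent lines along $B$ that meet this line. For these, condition (A4) reduces to the invertibility of a block triangular matrix. The same matrix shows that the family persists on all nearby hypersurfaces. Its scroll is too singular for (A2) and (A3), and in Section \ref{sec:move} we show that this is cured by a small deformation.

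Section \ref{sec:cy} treats Calabi--Yau hypersurfaces. In Section \ref{sec:proof} we solve the numerical conditions and finish the proof of Theorem \ref{thm:main}.

\subsection*{Conventions and definitions}
We work over $\CC$, and projective bundles parametrize lines. A smooth curve $C$ in the smooth locus of $X$ is {\it isolated} if $H^0(C,\cN_{C/X})=0$, that is, if it is a reduced isolated point of the Hilbert scheme of $X$.

An {\it immersion} $u$ is a morphism of smooth varieties with everywhere injective differential; it need not be injective. Its first order deformations, with fixed target, are classified by the sections of its normal bundle $\cN_u$, see \cite[\S3.4]{se}.

We write $\FF=\Sym^dV^\vee$. The forms defining a smooth hypersurface that contains a smooth irreducible isolated curve of given degree and genus make up a constructible subset of $\FF$. To prove that this subset contains the general form, it is thus enough to show that it contains a nonempty Euclidean open set.

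We use the uniform position and general position theorems as in \cite[Ch.~III, \S1]{acgh}. For an integral nondegenerate curve in $\PP^N$, the first says that the monodromy group of a general hyperplane section is the full symmetric group. The second implies that the span of at most $N-1$ general points of the curve meets it, as a scheme, only in those points.

\section{Scrolls of tangent lines and proof of Theorem \ref{thm:crit}}
\label{sec:scroll}

We keep the setting of the introduction. The composition $\cO_R(-1)\to\pi^*E\to\pi^*M^{-1}$ vanishes exactly along $\Sigma$, so that
\begin{equation}\label{eq:classes}
\cO_R(\Sigma)\simeq\cO_R(1)\otimes\pi^*M^{-1},\qquad \cO_R(C)\simeq\cO_R(d-2)\otimes\pi^*M^2 .
\end{equation}
In particular $C$ is ample under (A1), hence connected.

The quotient of $\rho^*T_{\PP^n}$ by $T_{R/B}$ is $\pi^*Q(1)$. Under (A2) we therefore have an exact sequence of vector bundles
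\begin{equation}\label{eq:normal}
0\longrightarrow\pi^*T_B\longrightarrow\pi^*Q(1)\longrightarrow\cN_\rho\longrightarrow0 .
\end{equation}
Let $\gamma:B\to\Gr(2,V)$ be the map defined by $E$. Pushing \eqref{eq:normal} forward gives $\pi_*\cN_\rho\simeq\cN_\gamma$. Thus every first order deformation of $\rho$ comes from a unique first order deformation of $\gamma$.

\begin{lemma}\label{lem:van}
Under (A1)--(A3) we have $H^1(R,\cN_\rho(-C))=0$.
\end{lemma}

\begin{proof}
Let $N=\cN_\rho(-1)$. This is a quotient of $V\otimes\cO_R$ of rank $n-2$, with determinant $\omega_R(3)$. Hence $N^\vee\simeq\bigwedge^{n-3}N\otimes\omega_R^{-1}(-3)$. By Serre duality and \eqref{eq:classes}, the space $H^1(\cN_\rho(-C))$ is dual to
\[ H^1\big(R,\mathcal G\otimes\pi^*M^2\big),\qquad\text{where }\ \mathcal G=\Big(\bigwedge\nolimits^{n-3}N\Big)(d-6). \]
By \eqref{eq:normal}, the restriction of $N$ to a ruling $\ell$ is $\cO_\ell(1)\oplus\cO_\ell^{n-3}$, and $V\to H^0(N|_\ell)$ is onto. As $d\geq6$, it follows that $H^1(\mathcal G|_\ell)=0$ and that
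\[ \bigwedge\nolimits^{n-3}V\otimes\Sym^{d-6}V^\vee\longrightarrow H^0(\mathcal G|_\ell) \]
is onto. So $R^1\pi_*\mathcal G=0$ and $\pi_*\mathcal G$ is globally generated. Consequently $H^1(\mathcal G\otimes\pi^*M^2)$ is a quotient of a direct sum of copies of $H^1(B,M^2)$. The latter vanishes because $\deg M\geq g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The curve $C$ is smooth and connected, and $\rho$ embeds it in $X$. Let $\nu\in H^0(\cN_{C/X})$ and let $C_\epsilon$ be the corresponding deformation of $C$ in $X$ over $\CC[\epsilon]/(\epsilon^2)$.

By Lemma \ref{lem:van}, the image of $\nu$ in $H^0(\cN_\rho|_C)$ extends to a section $\tilde\nu\in H^0(\cN_\rho)=H^0(\cN_\gamma)$. This section defines a deformation $\gamma_\epsilon:B_\epsilon\to\Gr(2,V)$, with a scroll $\rho_\epsilon:R_\epsilon=\PP(E_\epsilon)\to\PP^n$. Since $\rho$ is locally an embedding and $\nu$ maps to $\tilde\nu|_C$, the curve $C_\epsilon$ lifts to a relative Cartier divisor on $R_\epsilon$. It is contained in $\rho_\epsilon^*X$.

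The difference $\rho_\epsilon^*X-C_\epsilon$ is an effective divisor deforming $2\Sigma$. It is defined by a binary quadratic form $\Sym^2E_\epsilon\to L_\epsilon$, where $L_\epsilon$ is a line bundle on $B_\epsilon$ restricting to $M^{-2}$ on $B$. The discriminant of this form is a section of $L_\epsilon^2\otimes(\det E_\epsilon)^{-2}$. This bundle restricts to $H^2\otimes M^{-2}$ on $B$, which has negative degree by (A1). So the discriminant is zero.

Completing the square, we obtain $\rho_\epsilon^*X=2\Sigma_\epsilon+C_\epsilon$ for a section $\Sigma_\epsilon$ of $R_\epsilon\to B_\epsilon$. In other words, $\gamma_\epsilon$ is induced by a deformation $B_\epsilon\to\PP(T_X)$ of $\beta$. This deformation is trivial by (A4), whence $\tilde\nu=0$.

At the points of $C\setminus\Sigma$ the surface $R$ is transverse to $X$, so $\cN_{C/X}\to\cN_\rho|_C$ is an isomorphism there. Therefore $\nu=0$.
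\end{proof}

\section{Nodal curves on surfaces of low degree}
\label{sec:nodal}

Let $n\geq4$, $d\geq6$ and $s\in\{1,2,4\}$, with $s=1$ if $n=4$. Put $m=2$ if $s=1$, and $m=3$ otherwise. Let $v_0,\ldots,v_n$ be a basis of $V$, with coordinates $z_0,\ldots,z_n$, and let
\[ \Pi=\PP(V_\Pi),\qquad V_\Pi=\langle v_0,\ldots,v_m\rangle . \]
Note that $m\leq n-2$. If $s=1$ we set $S=\Pi$. Otherwise we let $S=\{q=0\}\subset\Pi$ be a smooth surface of degree $s$.

The normal bundle $\cN_S$ of $S$ in $\PP^n$ is $\cO_S(s)\oplus\cO_S(1)^{n-m}$, and we write its sections as $\nu=(\nu_q,\nu_{m+1},\ldots,\nu_n)$. Here and below, the first summand and all terms involving $q$ are to be omitted when $s=1$. We set
\[ e=sd,\qquad h=h^0(\cN_S),\qquad \phi(j)=h^0(\cO_S(j)). \]
For $s=1,2,4$ respectively, and for $j\geq1$, we have
\[ h=3n-6,\ \ 4n-3,\ \ 4n+22\qquad\text{and}\qquad\phi(j)=\tbinom{j+2}{2},\ \ (j+1)^2,\ \ 2j^2+2 . \]

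This section and the next two are devoted to the following result.

\begin{prop}\label{prop:num}
Suppose that there are integers $\delta$ and $k$ such that
\begin{itemize}
\item[(N1)] $(n-1)k=\frac12e(d-s)-h+2\delta$;
\item[(N2)] $\phi(s-3)\leq\delta\leq\min\{k-2,\ h-4,\ \phi(\lfloor d/2\rfloor-1)\}$;
\item[(N3)] $2(k+e)+\delta\leq\phi(d-1)$;
\item[(N4)] if $s=1$, then $k+e+h\leq\phi(d-2)$; if $s>1$, then
\[ 2k+e+h<\phi(d-s)\quad\text{and}\quad k+e+\delta<\phi(d-s-1). \]
\end{itemize}
Then a general hypersurface of degree $d$ in $\PP^n$ contains a smooth, irreducible, isolated curve of genus at least two.
\end{prop}

The lower bound in (N2) is $0$ for $s=1,2$ and $4$ for $s=4$. We assume (N1)--(N4) until the end of Section \ref{sec:move}. The last bound in (N2) implies
\begin{equation}\label{eq:delta}
\delta\leq ed/4 .
\end{equation}

Let $\Delta\subset S$ be a general set of $\delta$ points. For $o\in\Delta$, let $\lambda_o$ be a linear form on the fibre of $\cN_S$ at $o$ that is general among those not involving $\nu_n$. Since $\delta\leq h-(m+1)$, these forms are independent on $H^0(\cN_S)$. We denote their common kernel, of dimension $h-\delta$, by
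\[ U\subset H^0(\cN_S). \]

\begin{lemma}\label{lem:curve}
There is a form $F^\circ$ of degree $d$ on $\Pi$ such that $\Gamma=S\cap\{F^\circ=0\}$ is irreducible, has nodes at $\Delta$ and is smooth elsewhere. On its normalization $f:B\to\Gamma$ we have $H^1(H^{d-1})=0$, and $H^0(H^j)=H^0(\cO_S(j))$ for $0\leq j\leq s$.
\end{lemma}

\begin{proof}
By (N2), the set $\Delta$ imposes independent conditions on forms of any degree $\geq\lfloor d/2\rfloor-1$, in particular of any degree $\geq d-4$. By Castelnuovo--Mumford regularity, $\cI_{\Delta/S}(\lfloor d/2\rfloor)$ is globally generated, and so is $\cI_{\Delta/S}^2(d)$. A general section of the latter defines a curve $\Gamma$ with the required singularities.

We have $\omega_\Gamma\simeq\cO_\Gamma(d+s-4)$. The connecting map of
\[ 0\longrightarrow\cO_\Gamma(j)\longrightarrow f_*H^j\longrightarrow\cO_\Delta\longrightarrow0 \]
is dual to the evaluation map $H^0(\cO_\Gamma(d+s-4-j))\to\CC^\Delta$, which is onto for $j\leq s$. This gives the statement on $H^0(H^j)$, and for $j=0$ it shows that $B$ is connected. Finally $H^1(H^{d-1})$ is dual to $H^0(\cI_{\Delta/\Gamma}(s-3))$, which vanishes by the lower bound in (N2).
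\end{proof}

Let $\tD\subset B$ be the preimage of $\Delta$. The genus $g$ of $B$ satisfies
\begin{equation}\label{eq:genus}
g-1=\tfrac12e(d+s-4)-\delta ,
\end{equation}
so $g\geq2$ by \eqref{eq:delta}. Also $\chi(H^{d-1})=\frac12e(d-s+2)+\delta=\phi(d-1)-\phi(s-3)+\delta$. Hence (N1) and (N2) give
\begin{equation}\label{eq:r}
r:=(k+e)+(h-\delta)+(n-3)k=\chi(H^{d-1})-k\leq\phi(d-1)-2 .
\end{equation}

We now take the coordinates $z_0,\ldots,z_m$ on $\Pi$ to be general with respect to $\Gamma$. Let $\Theta$ be the ramification divisor of $(z_0:z_1):B\to\PP^1$. It is reduced and disjoint from $\tD$, and
\begin{equation}\label{eq:theta}
\deg(\Theta+\tD)=e(d+s-2)\geq e(d-1).
\end{equation}

If $m=3$, project $\Gamma$ birationally to a plane from a general point. In both cases $\Theta$ is then a general line section of the dual of a plane curve. By biduality and uniform position, the monodromy of $\Theta$ as the coordinates vary is the full symmetric group. Let $\mathfrak d$ be a space of sections of some $H^j$ that does not depend on the coordinates, and let $D',D''$ be disjoint subsets of $\Theta$. Then $\dim\mathfrak d(-2D'-D'')$ depends only on the cardinalities of $D'$ and $D''$. In particular:
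\begin{itemize}
\item[$(*)$] If the sections in $\mathfrak d(-2D'-D'')$ do not all vanish on $\Theta$, then they have no common zero in $\Theta\setminus(D'\cup D'')$.
\end{itemize}

\begin{lemma}\label{lem:special}
There are disjoint subsets $D_0,D_1\subset\Theta$, with $k+e$ and $h-\delta$ points respectively, such that:
\begin{itemize}
\item[(i)] $\Delta\cup D_0\cup D_1$ imposes independent conditions on forms of degree $d-\max\{s,2\}$;
\item[(ii)] if $s>1$, there is a form $A'$ of degree $d-s-1$ on $\Pi$ vanishing on $D_0$ and at no point of $D_1$;
\item[(iii)] $H^1(H^d(-2D_0-D_1))=0$;
\item[(iv)] general linear forms $\mu_p$ on the fibres of $\cN_S$ at the points $p\in D_1$ induce an isomorphism $U\to\CC^{D_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that (i)--(iii) hold for every choice of $D_0$ and $D_1$.

By \eqref{eq:theta}, a nonzero section of $\cI_{\Delta/S}(j)$ with $j\leq d-2$ does not vanish on all of $\Theta$. By $(*)$, the points of $\Theta$, taken in any order, impose independent conditions on $H^0(\cI_{\Delta/S}(j))$ until no section is left. For $j=d-\max\{s,2\}$ this space has dimension at least $k+e+h-\delta$, by (N4). So $\Theta$ has at least that many points, and (i) holds. For $s>1$ and $j=d-s-1$ it has dimension greater than $k+e$, which gives (ii).

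For (iii), let $D'\subsetneq D_0$ and $p\in D_0\setminus D'$. We claim that $H^{d-1}(-2D')$ has a section not vanishing at $p$. This is clear if $D'$ is empty. Otherwise, (N3) gives a nonzero section of $\cO_S(d-1)$ whose pullback to $B$ vanishes on $\tD+2D'$. It cannot vanish on all of $\Theta$, by \eqref{eq:theta}, so the claim follows from $(*)$. Multiplying by linear forms, we see that $2p$ imposes two conditions on $H^d(-2D')$. Starting from $H^1(H^d)=0$, we get $H^1(H^d(-2D_0))=0$ by induction.

Next, $\chi(H^d(-2D_0-D_1))=(n-3)k$ by \eqref{eq:r}. We have $(n-3)k\geq2\delta$, because $k\geq\delta+2$ and because $\delta\leq2$ when $n=4$. So for $D''\subsetneq D_1$ there is a nonzero section of $H^d$ vanishing on $\tD+2D_0+D''$. It does not vanish on all of $\Theta$, since $\deg(\Theta+\tD+D_0)>ed$. By $(*)$, the points of $D_1$ impose independent conditions on $H^d(-2D_0)$, which proves (iii).

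Finally, $\deg\Theta>se$ by \eqref{eq:delta} and \eqref{eq:theta}, so no nonzero section of $\cN_S$ vanishes on $\Theta$. We can thus choose the points of $D_1$ and the forms $\mu_p$ one at a time, lowering the dimension of the common kernel in $U$ at each step. This gives (iv).
\end{proof}

Let $D_2,\ldots,D_{n-2}$ be general sets of $k$ points of $B$, and put
\[ D=D_0+D_1+\cdots+D_{n-2},\qquad M=H^{d-1}(-D). \]
Then $\deg D=r$ and $\deg M=g-1+k$. Since $k\geq\delta+2$, we see from \eqref{eq:genus} that
\begin{equation}\label{eq:A1}
\deg M\geq g\quad\text{and}\quad\deg M>e=\deg H .
\end{equation}

\begin{lemma}\label{lem:M}
\begin{itemize}
\item[(i)] We have $H^1(M)=0$. The restriction maps
\[ H^0(M\otimes H)\to H^0(M\otimes H|_{D_0})\quad\text{and}\quad H^0(M)\to H^0(M|_{D_i}),\ \ i\geq2, \]
are bijective.
\item[(ii)] The set $D$ imposes independent conditions on forms of degree $d-1$, and the forms of degree $d-1$ vanishing on $D$ generate $M$.
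\end{itemize}
\end{lemma}

\begin{proof}
In characteristic zero, general points of a curve, taken with any multiplicities, impose independent conditions on a linear system until it is exhausted. The bundles $H^{d-1}(-D_0-D_1)$ and $H^d(-2D_0-D_1)$ are nonspecial by Lemmas \ref{lem:curve} and \ref{lem:special}. The bundles $M$, $M(-D_i)$ for $i\geq2$, and $M\otimes H(-D_0)$ arise from them by subtracting general points. Their Euler characteristics are $k$, $0$ and $0$, so they are nonspecial too. This proves (i).

The first statement in (ii) follows from Lemma \ref{lem:special}(i) and \eqref{eq:r}. For the second, let $\mathfrak d$ be the linear system cut on $B$ by the forms of degree $d-1$ through $D_0\cup D_1$. This set imposes independent conditions in degree $d-2$, so its ideal sheaf is generated by forms of degree $d-1$. Hence the base divisor of $\mathfrak d$ is $D_0+D_1$.

For each $p\in D_0$ there is a form of degree $d-2$ vanishing at all points of $D_0\cup D_1$ except $p$. Its products with the linear forms through $p$ belong to $\mathfrak d$. Using two different points $p$, we see that $\mathfrak d$ maps $B$ birationally onto its image. As $r\leq\phi(d-1)-2$, the general position theorem shows that imposing the remaining points of $D$ creates no further base points.
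\end{proof}

\section{An isolated family of tangent lines}
\label{sec:lines}

We consider hypersurfaces $X$ with equation
\begin{equation}\label{eq:F}
F=F^\circ+Aq+\sum_{i=m+1}^nz_iG_i ,
\end{equation}
where $A$ and the $G_i$ are forms on $\Pi$ of degrees $d-s$ and $d-1$. For all of them $X\cap S=\Gamma$. We write $F_i\in H^0(B,H^{d-1})$ for the pullback of $\partial F/\partial z_i$.

Let $G$ and $G'$ be general forms of degree $d-1$ on $\Pi$ vanishing on $D$. By Lemma \ref{lem:M}(ii) their common zero divisor on $B$ is $D$. Moreover $G$ vanishes simply on $D$ and nowhere on $\Delta$. We put
\[ G_{n-1}=G,\qquad G_n=\eta G', \]
where $\eta\neq0$ is a small constant.

\begin{lemma}\label{lem:F}
The remaining forms in \eqref{eq:F} can be chosen, independently of $\eta$, so that:
\begin{itemize}
\item[(i)] at each $o\in\Delta$, the linear form induced by $dF$ on $\cN_S$ is a nonzero multiple of $\lambda_o$ plus $\eta G'(o)\nu_n$;
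\item[(ii)] for $2\leq i\leq n-2$, the section $F_i$ vanishes on $D_0\cup\cdots\cup D_{i-1}$ and at no point of $D_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $G(o)\neq0$ and $\lambda_o$ involves $\nu_{n-1}$, condition (i) amounts to prescribing the values on $\Delta$ of $A$ and of $G_{m+1},\ldots,G_{n-2}$.

Let $m<i\leq n-2$, so that $F_i=G_i$ on $B$. The set $\Delta\cup D_0\cup\cdots\cup D_{i-1}$ has at most $\delta+r-k<\phi(d-1)$ points. By Lemma \ref{lem:special}(i) it imposes independent conditions in degree $d-1$, even after adding any one point of $D_i$. So a general $G_i$ with the prescribed values on this set satisfies (ii).

It remains to treat $2\leq i\leq m$. A smooth point $p$ of $\Gamma$ lies in $\Theta$ if and only if its tangent line is contained in the hyperplane $\Pi_p$ of $\Pi$ spanned by $p,v_2,\ldots,v_m$. If $m=2$, this says that $F_2(p)=0$, and we are done.

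Let $m=3$. As $A(p)$ varies, the tangent plane to $X\cap\Pi$ at $p$ runs through all planes containing the tangent line to $\Gamma$, except the tangent plane to $S$. The general line $\langle v_2,v_3\rangle$ lies in no tangent plane to $S$ at a point of $\Gamma$. For $p\in D_0\cup D_1$ we may thus prescribe $A(p)$ so that the tangent plane to $X\cap\Pi$ is $\Pi_p$, that is, $F_2(p)=F_3(p)=0$.

At the general points $p\in D_2\cup D_3$ we have $\partial q/\partial z_3\neq0$. For $p\in D_2$ we prescribe $A(p)$ so that $F_3(p)=0$. Then $F_2(p)\neq0$, as $p\notin\Theta$. Altogether $A$ has been prescribed at $2k+e+h<\phi(d-s)$ points. As before, these conditions are independent, even after adding one point of $D_3$. So a general solution has $F_3\neq0$ on $D_3$.
\end{proof}

Fix such an $F$. Then $X$ is smooth along $\Gamma$. Let
\[ U_F=\{\nu\in H^0(\cN_S)\ |\ dF(\nu)(o)=0\text{ for all }o\in\Delta\}. \]
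We take $\eta$ so small that these $\delta$ conditions are independent and that Lemma \ref{lem:special}(iv) holds with $U_F$ in place of $U$.

The surfaces of degree $s$ in $m$-planes form a manifold with tangent space $H^0(\cN_S)$ at $S$. Let $\cS$ be the germ at $(F,S)$ of the space of pairs $(F',S')$ for which $S'\cap\{F'=0\}$ has a node near each point of $\Delta$. Normalizing these curves gives a family of immersions over $\cS$.

\begin{lemma}\label{lem:S}
The germ $\cS$ is smooth, and $\cS\to\FF$ is a submersion. The tangent space to its fibre is $U_F$, and the natural map $U_F\to H^0(\cN_f)$, where $f$ is viewed as a map to $X$, is an isomorphism.
\end{lemma}

\begin{proof}
The germ is defined by the vanishing of $\delta$ critical values. Their differentials are $(\dot F,\nu)\mapsto\dot F(o)+dF(\nu)(o)$, and these are already independent in the variable $\nu$. This gives all but the last assertion.

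The natural map $\cN_f\to f^*\cN_S$ is an isomorphism outside $\tD$, and at the points of $\tD$ its image is annihilated by $dF$. By Lemma \ref{lem:curve} we have $H^0(f^*\cN_S)=H^0(\cN_S)$. So $H^0(\cN_f)$ injects into $U_F$, and the composition $U_F\to H^0(\cN_f)\to U_F$ is the identity.
\end{proof}

Dividing $F_nv_{n-1}-F_{n-1}v_n$ by an equation of $D$, we obtain a nowhere vanishing map
\[ \sigma=\sigma_{n-1}v_{n-1}+\sigma_nv_n:\ M^{-1}\longrightarrow\langle v_{n-1},v_n\rangle\otimes\cO_B . \]
It satisfies $dF(\sigma)=0$, and $\sigma_n$ has no zero on $D$. Thus
\[ E=H^{-1}\oplus\sigma(M^{-1}) \]
is a family of tangent lines along $f$. It consists of the tangent lines meeting the line $\langle v_{n-1},v_n\rangle$.

For the corresponding lift $\beta$ we have an exact sequence
\begin{equation}\label{eq:beta}
0\longrightarrow\cK\longrightarrow\cN_\beta\longrightarrow\cN_f\longrightarrow0,\qquad \cK=\ker\big(dF:M\otimes Q\to M\otimes H^{d-1}\big).
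\end{equation}
Its connecting map $\partial_F:H^0(\cN_f)\to H^1(\cK)$ is the obstruction to extending $E$ along a deformation of $f$.

Write $Q=\cV\oplus M$, with $\cV=(\langle v_0,\ldots,v_{n-2}\rangle\otimes\cO_B)/H^{-1}$. On the second summand, $dF$ is the inclusion $M\subset H^{d-1}$. Dividing by this summand we get
\begin{equation}\label{eq:K}
0\longrightarrow\cK\longrightarrow M\otimes\cV\longrightarrow(M\otimes H^{d-1})|_D\longrightarrow0 .
\end{equation}
Since $z_0$ and $z_1$ have no common zero on $\Gamma$, the vectors $v_2,\ldots,v_{n-2}$ give an exact sequence
\begin{equation}\label{eq:V}
0\longrightarrow M^{\oplus(n-3)}\longrightarrow M\otimes\cV\longrightarrow M\otimes H\longrightarrow0 .
\end{equation}
As $H^1(M)=0$, this remains exact on global sections, and $H^1(M\otimes\cV)=0$. After trivializing the last term of \eqref{eq:K}, we find that $H^0(\cK)$ and $H^1(\cK)$ are the kernel and cokernel of the map
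\[ \Phi:H^0(M\otimes\cV)\longrightarrow\CC^D \]
induced by $dF$.

Adding to $F$ a form in the square of the ideal of $S$ changes neither $\Gamma$ nor $dF$ along $\Gamma$. Everything said so far is thus unaffected, except for the map $\partial_F$.

\begin{prop}\label{prop:regular}
After adding such a form to $F$, we have $H^0(\cK)=0$ and $\partial_F$ is an isomorphism. In particular $H^0(\cN_\beta)=0$.
\end{prop}

\begin{proof}
Let $A'$ be as in Lemma \ref{lem:special}(ii), and put
\[ P=A'qz_n+\tfrac12\sum_{i,j>m}P_{ij}z_iz_j , \]
where the $P_{ij}=P_{ji}$ are forms of degree $d-2$ on $\Pi$.

A first order deformation of $f$ in $X$, given by $\nu\in U_F$, is also a deformation in $\{F+tP=0\}$. Along it, $dP$ equals $\epsilon$ times the contraction of $\nu$ with the Hessian of $P$. Therefore $\partial_{F+tP}-\partial_F$ is, up to sign, $t$ times the composition of $\CC^D\to\coker\Phi$ with the map
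\[ \Psi:U_F\longrightarrow\CC^D,\qquad \Psi(\nu)=\Big(A'\sigma_n\nu_q+\sum_{i\geq n-1,\ j>m}P_{ij}\sigma_i\nu_j\Big)\Big|_D . \]
It suffices to choose the $P_{ij}$ so that
\[ \Phi+\Psi:\ H^0(M\otimes\cV)\oplus U_F\longrightarrow\CC^D \]
is bijective, for then $F+tP$ has the required properties for general $t$.

By Lemma \ref{lem:special}(i), the values of the $P_{ij}$ on $D_0\cup D_1$ are arbitrary. We take them to be zero on $D_0$, so that $\Psi$ vanishes there. At $p\in D_1$, the sections $\sigma_n$ and $A'$ are nonzero. So we can choose the $P_{ij}(p)$ to make $\nu\mapsto\Psi(\nu)(p)$ a nonzero multiple of the general form $\mu_p$.

Using \eqref{eq:V}, decompose the source of $\Phi+\Psi$ as $W_0\oplus W_1\oplus\cdots\oplus W_{n-2}$. Here $W_0$ is a lift of $H^0(M\otimes H)$, $W_1=U_F$, and $W_i=H^0(M)v_i$ for $i\geq2$. By Lemma \ref{lem:F}(ii) and the choice just made, the block $W_i\to\CC^{D_j}$ is zero for $j<i$. We check the diagonal blocks.

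At a point of $D_0$, the form $dF$ is nonzero on $\cV$ and kills $v_2,\ldots,v_{n-2}$. Up to nonzero factors in the rows, the block $W_0\to\CC^{D_0}$ is therefore the restriction of sections of $M\otimes H$ to $D_0$. Likewise, for $i\geq2$, the block $W_i\to\CC^{D_i}$ is the restriction of sections of $M$ to $D_i$, since $F_i$ has no zero there. These blocks are bijective by Lemma \ref{lem:M}(i). The block $W_1\to\CC^{D_1}$ is bijective by Lemma \ref{lem:special}(iv) and the choice of $\eta$.
\end{proof}

\section{Deforming the scroll and proof of Proposition \ref{prop:num}}
\label{sec:move}

Let $F$ be as in Proposition \ref{prop:regular}. Let $\cT$ be the germ at $(F,S,E)$ of the space of triples $(F',S',E')$, where $(F',S')\in\cS$ and $E'$ is a family of tangent lines along the corresponding immersion.

This is a relative Hilbert scheme of sections of projective bundles over $\cS$, with relative tangent space $H^0(\cK)$ and obstruction space $H^1(\cK)$. By the usual estimate, see \cite[\S I.2]{ko}, together with Lemma \ref{lem:S} and Proposition \ref{prop:regular},
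\[ \dim\cT\geq\dim\cS+\chi(\cK)=\dim\FF . \]
The fibre of $\cT\to\FF$ has tangent space $H^0(\cN_\beta)=0$. Hence
\begin{equation}\label{eq:etale}
\cT\longrightarrow\FF\ \text{ is a local isomorphism.}
\end{equation}
We represent $\cT$ by an open neighbourhood of $F$ in $\FF$ so small that (A4) holds throughout. Condition (A1) holds by \eqref{eq:A1}.

Consider a scroll given by any rank two subbundle of $V\otimes\cO_B$ containing $H^{-1}$. We call it {\it good} if $\rho$ is an immersion, $\rho$ is injective outside a finite set, and no ruling lies in the linear span of $f(B)$. For an immersion, the complement of the diagonal in $R\times_{\PP^n}R$ is compact. It follows that being good is an open condition in families.

For $w\in H^0(M\otimes\cV)$, let $E_w$ be the subbundle such that $E_w/H^{-1}$ is the image of
\[ w+\sigma:\ M^{-1}\longrightarrow\cV\oplus\big(\langle v_{n-1},v_n\rangle\otimes\cO_B\big). \]
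Its lines need not be tangent to $X$.

\begin{lemma}\label{lem:w}
There is a section $w$ for which the scroll of $E_w$ is good.
\end{lemma}

\begin{proof}
Let $\cV_\Pi=(V_\Pi\otimes\cO_B)/H^{-1}\subset\cV$, and let $Z\subset B$ be an effective divisor of degree two. The space $H^1(M\otimes\cV_\Pi(-Z))$ is dual to the kernel of
\[ V_\Pi^\vee\otimes H^0(\omega_B\otimes M^{-1}(Z))\longrightarrow H^0(\omega_B\otimes M^{-1}\otimes H(Z)). \]
Since $M$ is nonspecial and globally generated, $h^0(\omega_B\otimes M^{-1}(Z))\leq1$. So this kernel is zero, and the sections of $M\otimes\cV_\Pi$ take arbitrary values on $Z$. We let $w$ be a general such section.

No ruling lies in $\Pi$, as $\sigma$ has no zeros. Locally $E_w$ has a frame $x,\ y=\tilde w+\sigma$, where $x$ lifts $f$ and both $x$ and $\tilde w$ take values in $V_\Pi$. The map $\rho$ is an immersion along the ruling over $b$ if and only if $x,y$ and their derivatives $x',y'$ are independent at $b$.

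This is automatic if the nonconstant map $[\sigma]:B\to\PP^1$ is unramified at $b$. At each of its finitely many ramification points we may trivialize $M$ so that $\sigma'(b)=0$. The condition then becomes $\tilde w'(b)\notin\langle x(b),x'(b)\rangle$. It holds for general $w$, because $\dim V_\Pi\geq3$.

Projection from $\langle v_0,\ldots,v_{n-2}\rangle$ shows that the rulings over distinct points $b_1,b_2$ can meet only if $f(b_1)=f(b_2)$ or $[\sigma](b_1)=[\sigma](b_2)$. They can coincide only in the first case, since each ruling meets $\Pi$ in one point. There are finitely many pairs of the first kind, and for general $w$ their rulings are distinct.

The pairs of the second kind form a curve in $B\times B$. On each of its components choose a pair with $f(b_1)\neq f(b_2)$, and trivialize $M$ so that $\sigma(b_1)=\sigma(b_2)$. The two rulings meet if and only if
\[ \tilde w(b_1)-\tilde w(b_2)\in\langle x(b_1),x(b_2)\rangle , \]
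which fails for general $w$. Hence only finitely many pairs of rulings meet, each pair in a single point.
\end{proof}

\begin{lemma}\label{lem:good}
There are points of $\cT$ whose scroll is good.
\end{lemma}

\begin{proof}
Let $\cT'\subset\cT$ be the locus where $S'=S$ and
\[ F'=F+z_{n-1}J_{n-1}+z_nJ_n , \]
with $J_{n-1},J_n$ forms of degree $d-1$ on $\Pi$. Along $\cT'$ the map $f:B\to\PP^n$ is constant. A tangent vector to $\cT'$ at $(F,S,E)$ is a triple $(J_{n-1},J_n,u)$, where $u\in H^0(M\otimes Q)$ and
\[ dF(u)+J_{n-1}\sigma_{n-1}+J_n\sigma_n=0 . \]
By Lemma \ref{lem:M}(ii), the values of $J_{n-1}\sigma_{n-1}+J_n\sigma_n$ on $D$ are arbitrary. This has two consequences. First, the obstruction map from the pairs $(J_{n-1},J_n)$ to $H^1(\cK)=\coker\Phi$ is onto, so $\cT'$ is smooth. Second, every $w\in H^0(M\otimes\cV)$ is the $\cV$-component of $u$ for some tangent vector.

Take $w$ as in Lemma \ref{lem:w}, and choose an arc in $\cT'$ with such a tangent vector. Along this arc, $E_t/H^{-1}$ is the image of a map
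\[ w_t+\sigma_t:\ M_t^{-1}\longrightarrow\cV\oplus\big(\langle v_{n-1},v_n\rangle\otimes\cO_B\big), \]
where $\sigma_t\to\sigma$ and $w_t/t\to w$ as $t\to0$.

For $t\neq0$, consider the automorphism of $V$ that fixes $v_0,\ldots,v_{n-2}$ and multiplies $v_{n-1},v_n$ by $t$. It fixes $\Pi$ pointwise and carries $E_t/H^{-1}$ to the image of $w_t/t+\sigma_t$. These subbundles tend to $E_w/H^{-1}$. Since goodness is open and projectively invariant, the scroll of $E_t$ is good for small $t\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:num}]
By Lemma \ref{lem:good} and \eqref{eq:etale}, there is a point $(F',S',E')$ of $\cT$ such that its scroll $R$ is good and $\{F'=0\}$ is smooth. Let $\Pi'$ be the span of $S'$. For every small $P\in H^0(\cI_{\Pi'}^2(d))$, the triple $(F'+P,S',E')$ again lies in $\cT$ and defines a smooth hypersurface.

As no ruling lies in $\Pi'$, the scheme $\rho^{-1}(\Pi')$ equals $\Sigma$. So the forms $P$ cut out on $R$, away from $2\Sigma$, a linear system without base points. By Bertini's theorem, the residual curve of $F'+P$ is smooth for general $P$. It does not contain $\Sigma$, and it avoids the finite set where $\rho$ fails to be injective.

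Thus (A1)--(A4) hold at some point of $\cT$ with smooth hypersurface. These conditions are open, so they hold on a nonempty open subset of $\FF$, where Theorem \ref{thm:crit} applies. The isolated curve dominates $B$, so its genus is at least two.
\end{proof}

\section{Calabi--Yau hypersurfaces}
\label{sec:cy}

When $d=n+1$, the scroll can be replaced by a plane or a Veronese surface on which $X$ cuts out a reducible curve. We will use Rado's theorem \cite{rado}: given finitely many subspaces of a vector space, any $j$ of which span a space of dimension at least $j$, one can choose linearly independent vectors, one from each subspace.

\begin{prop}\label{prop:cy}
Let $n\geq5$. A general hypersurface of degree $n+1$ in $\PP^n$ contains an isolated curve isomorphic to a smooth plane curve of degree $c$, where $c=9$ if $n=5$ and $c=n-2$ if $n\geq6$.
\end{prop}

\begin{proof}
Let $S\simeq\PP^2$ be a Veronese surface if $n=5$ and a plane if $n\geq6$. In this proof twists refer to $\cO_{\PP^2}(1)$. Forms of degree $n+1$ on $\PP^n$ restrict onto $H^0(\cO_{\PP^2}(c+3))$.

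The normal bundle $N$ of $S$ is $\cO(1)^{n-2}$ for the plane. For the Veronese surface it is $\Sym^2T_{\PP^2}$, so that $N^\vee\simeq N(-6)$ and there is a resolution
\[ 0\longrightarrow\cO(1)^3\longrightarrow\cO(2)^6\longrightarrow N\longrightarrow0 . \]
With Serre duality, this gives $H^1(N(j))=0$ for $j\neq-4,-5$. In both cases we find $h^0(N)=3c$, $H^0(N(-3))=0$, and
\begin{equation}\label{eq:cyvan}
H^1(N(-c))=H^1(N(-c-3))=H^1(N^\vee(3))=H^1(N^\vee(c))=H^2(N^\vee)=0 .
\end{equation}

Let $\Gamma\subset S$ be a smooth cubic, let $C\subset S$ be a general curve of degree $c$, and let $Z=\Gamma\cap C$. By the Koszul complex of $Z$ and the vanishings above, no nonzero section of $N$ vanishes on $Z$, and $H^0(N^\vee(c+3))\to H^0(N^\vee(c+3)|_Z)$ is onto.

By uniform position, the number of conditions that a subset of $Z$ imposes on $H^0(N)$ depends only on its cardinality. It therefore increases strictly with the cardinality until it reaches $3c$. By Rado's theorem there are conormal vectors $\lambda_p$ to $S$, for $p\in Z$, inducing an isomorphism $H^0(N)\to\CC^Z$.

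The forms of degree $n+1$ vanishing on $S$ map onto $H^0(N^\vee(c+3))$. For the plane this is clear. For the Veronese surface the map is nonzero and $\mathrm{SL}_3$-equivariant, and its target is irreducible by the Borel--Weil theorem. Hence there is a hypersurface $X=\{F=0\}$ of degree $n+1$ with $X\cap S=\Gamma+C$ and with $dF$ equal to $\lambda_p$ at each $p\in Z$. It is smooth along $C$.

The map $\cN_{C/X}\to N|_C$ is an isomorphism outside $Z$, and its image at $p\in Z$ is annihilated by $\lambda_p$. Every section of $N|_C$ extends to $S$, by \eqref{eq:cyvan}. Therefore $H^0(\cN_{C/X})=0$.

As in the proof of Lemma \ref{lem:S}, the pairs $(F',S')$ near $(F,S)$ for which $S'\cap\{F'=0\}$ keeps all $3c$ nodes form a smooth germ, submersive over $\FF$. The normalizations of these curves have two connected components, one of which is an embedded deformation of $C$. It is isolated by semicontinuity.
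\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Part (b) is Proposition \ref{prop:cy}. By \cite[Thm.~1.2(a)]{kn}, a general quintic threefold contains smooth isolated curves of genus two and of every degree $\geq5$. In the remaining cases we exhibit integers $s,\delta,k$ satisfying the conditions of Proposition \ref{prop:num}.

Let first $n=4$ and $d\geq6$. We take $s=1$, so that $e=d$ and $h=6$. We take $\delta=1$ if $d\equiv2\pmod3$ and $\delta=0$ otherwise. Then (N1) defines an integer
\[ k=\tfrac13\Big(\tbinom d2-6+2\delta\Big). \]
We have $k=3$ for $d=6$, $k=5$ for $d=7$, and $k\geq d$ for $d\geq8$. So (N2) holds. Conditions (N3) and (N4) become $d+3\delta\leq k+6$ and $d+2\delta\leq2k$, and they hold as well. This proves (a).

Next let $n\geq5$ and $d\geq\max\{n+2,16\}$. Put $t=n-1$, so that $4\leq t\leq d-3$. We take $s=4$, so that $e=4d$ and $h=4t+26$. Choose $\delta$ with $4\leq\delta\leq t+3$ such that $t$ divides $d^2-4d-13+\delta$. Then (N1) defines an integer $k$, and
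\[ \frac{2d^2-8d-18}{t}-4\ \leq\ k\ \leq\ \frac{2d^2-8d-20}{t}-2 . \]
The left inequality gives $k\geq2d-8$. As $\delta\leq t+3\leq d$, condition (N2) follows. The right inequality gives
\[ 2k+e+h\leq\frac{2(2d^2-8d-20)}{t}+4t+4d+22\leq d^2+28 , \]
where, by convexity, the last step need only be checked for $t=4$ and $t=d-3$. For $d\geq16$ we conclude that
\begin{align*}
2k+e+h&\leq d^2+28<2(d-4)^2+2=\phi(d-4),\\
k+e+\delta&\leq\tfrac12d^2+3d-7<2(d-5)^2+2=\phi(d-5),\\
2(k+e)+\delta&\leq d^2+4d+28\leq2(d-1)^2+2=\phi(d-1).
\end{align*}
These are conditions (N4) and (N3).

We are left with $n\geq5$ and $n+2\leq d\leq15$. For each such pair other than the four excluded ones, Table \ref{tab} lists a triple $(s,\delta,k)$, and (N1)--(N4) follow by substitution. This proves (c) and completes the proof of Theorem \ref{thm:main}. \qed

\begin{table}[ht]
\caption{The triples $s,\delta,k$ for $n\geq5$ and $n+2\leq d\leq15$}\label{tab}
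\begin{footnotesize}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}\hline
$n\backslash d$ & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15\\ \hline\hline
5 & 1,0,3 & -- & 2,1,12 & 1,0,9 & 1,1,12 & -- & 2,1,32 & 1,1,21 & 1,0,24\\ \hline
6 & & 1,2,4 & 1,3,6 & 1,1,7 & 1,1,9 & 1,3,12 & 1,2,14 & 1,3,17 & 1,1,19\\ \hline
7 & & & 2,2,7 & 1,0,5 & 1,1,7 & -- & 2,1,20 & 1,1,13 & 1,0,15\\ \hline
8 & & & & 2,6,9 & 2,0,10 & 1,4,8 & 1,5,10 & 1,2,11 & 1,2,13\\ \hline
9 & & & & & 1,3,5 & -- & 2,1,14 & 1,1,9 & 1,2,11\\ \hline
10 & & & & & & 2,8,11 & 1,0,6 & 1,7,9 & 1,0,9\\ \hline
11 & & & & & & & 2,4,11 & 1,3,7 & 1,1,8\\ \hline
12 & & & & & & & & 2,10,13 & 1,1,7\\ \hline
13 & & & & & & & & & 1,0,6\\ \hline
\end{tabular}
\end{footnotesize}
\end{table}

\begin{remark}
For the sextic threefold, $B$ is a smooth plane section, of genus $10$, and $\deg M=12$. The scroll has degree $18$. By \eqref{eq:classes} and adjunction, the isolated curve has degree $96$ and genus $217$. It persists on the general sextic although $h^1(\cN_{C/X})=96$.
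\end{remark}

\begin{remark}\label{rem:left}
If $n$ is odd and $4$ divides $d$, then (N1) has no solution with $s=1$ or $s=2$, for reasons of parity. This is why quartic surfaces are needed. The four pairs left open in Theorem \ref{thm:main} are exactly the pairs of this kind with $n+2\leq d<16$, where our estimates for $s=4$ do not apply. We know of no reason for them to be true exceptions.
\end{remark}

\end{document}
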